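# A short proof of the universality theorem for $sl_2$ link homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naot proved that the geometric Khovanov complex of a marked link reduces, over $\mathbb Z$, to a complex of free $\mathbb Z[H]$-modules, and that every link homology functor factors through the co-reduced TQFT of $\mathbb Z[H][X]/(X^2-HX)$. We give a short proof. The 4TU relation provides a spanning set for each morphism group, and the TQFT sends this set to a basis of all module maps. The TQFT is therefore an equivalence of categories, and both statements follow formally. No reduction formula, delooping map or saddle matrix has to be checked. We also treat ground rings with 2 invertible, and embedded surfaces.

## 1. Introduction

### 1.1 Overview for the general reader

Khovanov homology refines the Jones polynomial of a link, and it has many variants. Bar-Natan [BN] obtained these from a single complex made of circles and surfaces. Naot [N1, N2] found that this complex amounts to a sequence of matrices over a polynomial ring in one variable. Each variant arises by substituting an operator for that variable. This paper gives a simpler proof of his theorem.

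### 1.2 Main introduction

**Surfaces.** For points $p,q$ of an oriented surface $\Sigma$, let $\tau_{pq}\Sigma$ be the result of replacing small discs at $p$ and $q$ by a tube. For $p=q$ we use two nearby discs, so $h_p=\tau_{pp}$ adds a handle.

The objects of $\mathcal Cob_{/l}$ are closed oriented 1-manifolds. Its morphisms are integer combinations of oriented cobordisms, up to diffeomorphism relative to the boundary, modulo the relations
$$
\mathrm S:\ \Sigma\sqcup S^2=0,\qquad
\mathrm T:\ \Sigma\sqcup T^2=2\Sigma,\qquad
\mathrm{4TU}:\ (\tau_{pq}+\tau_{rs})\Sigma=(\tau_{pr}+\tau_{qs})\Sigma .
$$
As in Naot's proof, surfaces are abstract. Section 5.2 shows that embedded surfaces give the same result. The notation $\operatorname{Mat}$ means that we allow finite direct sums, degree shifts and matrices of morphisms.

**The marked complex.** Mark a point on a link diagram $D$ and cut the diagram open there. Every smoothing becomes an object $O_n$, consisting of a *special line* $|$ and $n$ circles.

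A cobordism $O_m\to O_n$ has two vertical boundary segments, which form one boundary circle together with the two special lines. The component containing this circle is *special*, and $*$ denotes a point on it. Let $\mathcal C$ be the category of these cobordisms modulo 4TU/S/T, graded by $\deg\Sigma=\chi(\Sigma)-1$. Composition glues special components together, so $\mathcal C$ is linear over $\mathbb Z[H]$, where $H=h_*$ has degree $-2$.

The cube of resolutions of $D$ is a complex $[\![D]\!]$ over $\operatorname{Mat}(\mathcal C)$. Closing the special line to a circle is a functor $\mathcal C\to\mathcal Cob_{/l}$, and it takes $[\![D]\!]$ to the usual geometric complex of $D$. A *link homology functor* is an additive functor defined on $\mathcal C$. Any additive functor on $\mathcal Cob_{/l}$ gives one by composition with the closure.

**The TQFT.** We use the following standard fact [Ab, Ko]. A commutative Frobenius algebra $A$ over a commutative ring defines a symmetric monoidal functor from oriented cobordisms to modules. It sends a circle to $A$, the two discs to the unit and the counit $\varepsilon$, and the two pairs of pants to the product and the coproduct $\Delta$.

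Let $\mathcal F_H$ be this functor for the algebra [Kh]
$$
A=\mathbb Z[H][X]/(X^2-HX),\qquad \varepsilon(1)=0,\quad \varepsilon(X)=1,
$$
$$
\Delta(1)=X\otimes1+1\otimes X-H\,1\otimes1,\qquad \Delta(X)=X\otimes X .
$$
With $\deg 1=1$ and $\deg X=-1$, it sends a cobordism to a map whose degree is the Euler characteristic.

The *co-reduced* theory $\mathcal F=\mathcal F_H^{co}$ applies $\mathcal F_H$ to the closure and restricts to the image of multiplication by $X$ on the special circle:
$$
\mathcal F(O_n)=X\otimes A^{\otimes n}\cong A^{\otimes n},\qquad \mathcal F(\,|\,)=\mathbb Z[H].
$$
Cobordisms preserve this image because their two special circles lie on one component. We grade $\mathcal F(O_n)$ as $A^{\otimes n}$, so that $\mathcal F$ preserves degrees.

### 1.3 Introduction for experts

Naot's theorem says that $[\![D]\!]$ reduces to a complex of free $\mathbb Z[H]$-modules and that $\mathcal F$ is the universal link homology functor. These are Theorems 1 and 2 below. His proof [N2, Chapters 4–6] has three computational stages:

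1. Derive reduction formulas for surfaces, and show that the resulting generators are free.
2. Write down delooping maps, and check that they are mutually inverse.
3. Compute the delooped saddles, and recognize the structure maps of $\mathcal F$.

Later treatments also use delooping. Kotelskiy, Watson and Zibrowius [KWZ1, Proposition 4.15] establish a basis of dotted discs for all tangles. Iltgen, Lewark and Marino [ILM, Proposition 2.8] formulate the reduction as an equivalence of categories, and then compare the resulting complex with the TQFT complexes in a separate argument.

We prove instead that *the TQFT itself is bijective on morphisms*. Of the three stages, only a spanning argument remains. Freeness, delooping and the identification of the differentials all follow from bijectivity.

The ingredients have earlier sources. The generators and the three-site form of 4TU are those used by Naot. He also suggests testing independence with a TQFT, although the one he names, with $X^2=0$, kills $H^2$. A dictionary between dotted discs and tensor bases appears in [KWZ2], where the basis theorem is an input. Our contribution is to use such a dictionary as the proof: the images of the generators are a basis of the whole module of linear maps.

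Section 2 finds the generators and Section 3 proves the reduction theorem. Section 4 deduces universality and treats the case where 2 is invertible. Section 5 comments on the marking and on embedded surfaces, and is not used earlier.

## 2. Generating surfaces modulo 4TU/S/T over $\mathbb Z$

Fix objects $O_m$ and $O_n$, and let $I$ be the set of their $m+n$ circles.

**Definition 2.1.** For $J\subseteq I$, the cobordism $B_J:O_m\to O_n$ consists of a special component of genus zero containing the circles in $J$, and one disc for each remaining circle.

**Lemma 2.2.** *The surfaces $B_J$ span $\operatorname{Mor}_{\mathcal C}(O_m,O_n)$ over $\mathbb Z[H]$.*

*Proof.* Placing two of the four discs of 4TU near $*$ gives
$$
\tau_{pq}=\tau_{p*}+\tau_{q*}-\tau_{**}. \tag{1}
$$
Every cobordism is obtained from a union of discs and spheres by attaching tubes. Apply (1) once to each tube and expand. In every resulting term, each tube has a foot on the special disc. Hence each of the other discs and spheres is either joined to the special component or untouched. A term with an untouched sphere vanishes by S. Any other term is $H^gB_J$ for some $g$ and $J$. ∎

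## 3. The geometric complex over $\mathbb Z$ and its reduction

### 3.1 Notations, and the value of a tube

To *insert* $a\in A$ at a point $p$ of a cobordism, remove a disc at $p$ and feed $a$ into the new boundary circle before applying $\mathcal F_H$. Inserting $1$ changes nothing. On a component with boundary, inserting $a$ is the same as multiplying by $a$ at any one of its boundary circles. Write $X_p$ for the insertion of $X$ at $p$.

A tube is an annulus, and the value of an annulus with two outgoing circles is $\Delta(1)$. Thus
$$
\tau_{pq}\ \text{ acts as }\ X_p+X_q-H. \tag{2}
$$
Both sides of 4TU therefore act as $X_p+X_q+X_r+X_s-2H$. A sphere has value $\varepsilon(1)=0$, and a torus has value $\varepsilon(2X-H)=2$. So $\mathcal F$ is well defined on $\mathcal C$.

In the co-reduced theory $X_*=H$, because $X\cdot X=HX$. Hence, under $\mathcal F$,
$$
\tau_{p*}\ \text{ acts as }\ X_p,\qquad \tau_{**}\ \text{ acts as }\ H. \tag{3}
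$$
In particular, $\mathcal F$ is $\mathbb Z[H]$-linear.

We need one more notation. Let $M$ be an object of an additive category, equipped with an endomorphism $H$. For a free $\mathbb Z[H]$-module $V$ with a finite basis, $V\otimes M$ denotes the sum of one copy of $M$ for each basis element, shifted by the degree of that element in the graded case. Matrices over $\mathbb Z[H]$ act on these sums by substituting the endomorphism for $H$.

### 3.2 The reduction theorem

**Theorem 1.** *The functor $\mathcal F$ is an equivalence from $\operatorname{Mat}(\mathcal C)$ to the category of finitely generated graded free $\mathbb Z[H]$-modules. For every marked diagram $D$ there is a degree zero isomorphism of complexes*
$$
[\![D]\!]\;\cong\;\mathcal F[\![D]\!]\otimes|\;.
$$
*Thus $[\![D]\!]$ is isomorphic to a complex of special lines whose differentials are the matrices of the co-reduced TQFT. Their entries are monomials $cH^k$ with $c\in\mathbb Z$.*

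We first prove a proposition, from which the theorem follows formally.

**Proposition 3.1.** *The surfaces $B_J$ are a $\mathbb Z[H]$-basis of $\operatorname{Mor}_{\mathcal C}(O_m,O_n)$, and the map*
$$
\mathcal F:\operatorname{Mor}_{\mathcal C}(O_m,O_n)\longrightarrow
\operatorname{Hom}_{\mathbb Z[H]}(A^{\otimes m},A^{\otimes n})=(A^*)^{\otimes m}\otimes A^{\otimes n}
$$
*is bijective.*

*Proof of the proposition.* The surface $B_\emptyset$ is a union of discs. So $\mathcal F(B_\emptyset)$ has a factor $\varepsilon$ for each incoming circle and a factor $1$ for each outgoing circle. We obtain $B_J$ by tubing the discs indexed by $J$ to $*$. By (3), this changes the corresponding factors from $\varepsilon$ to $\varepsilon(X\,\cdot\,)$, or from $1$ to $X$.

The elements $1,X$ are a basis of $A$. The functionals $\varepsilon$ and $\varepsilon(X\,\cdot\,)$ take the values $(0,1)$ and $(1,H)$ on this basis, so they are a basis of $A^*$. Hence the maps $\mathcal F(B_J)$ are a basis of the target. By Lemma 2.2 the $B_J$ span the source. A linear map that carries a spanning family to a basis is bijective, and that family is then a basis. ∎

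*Proof of the theorem.* The proposition, applied entry by entry, shows that $\mathcal F$ is fully faithful on $\operatorname{Mat}(\mathcal C)$. Since $\mathcal F(V\otimes|\,)=V$, it is an equivalence.

For each object $O$, let
$$
u_O:\mathcal F(O)\otimes|\;\longrightarrow O
$$
be the unique morphism with $\mathcal F(u_O)=\mathrm{id}$. It has degree zero, it is invertible, and it is natural in $O$, because a fully faithful, degree-preserving functor detects each of these properties. By naturality, the $u_O$ form an isomorphism of complexes. The matrix entries are homogeneous elements of $\mathbb Z[H]$, hence monomials. ∎

**Remark 3.2.** Morphisms $O_0\to O_n$ are surfaces with $n+1$ boundary circles, one of them special. So Proposition 3.1 contains Naot's classification of surfaces over $\mathbb Z$. The map $u_{O_1}$ is the delooping isomorphism.

## 4. Link homology theories obtained from the complex

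### 4.1 The universal theory

**Theorem 2.** *Every link homology functor $\Phi$ factors through $\mathcal F=\mathcal F_H^{co}$. More precisely, let $H$ act on $M=\Phi(\,|\,)$ by the image of the handle. Then there is a natural isomorphism $\Phi\cong\mathcal F(-)\otimes M$, and in particular*
$$
\Phi[\![D]\!]\cong\mathcal F[\![D]\!]\otimes M .
$$
*This isomorphism preserves degrees if $\Phi$ does. Moreover, two complexes over $\operatorname{Mat}(\mathcal C)$ are isomorphic, or homotopy equivalent, if and only if their images under $\mathcal F$ are.*

*Proof.* Additivity gives $\Phi(V\otimes|\,)=V\otimes M$, so $\Phi(u_O)$ is the required natural isomorphism. The last statement holds for any additive equivalence. ∎

The passage from $\mathcal F[\![D]\!]$ to $\mathcal F[\![D]\!]\otimes M$ is what Naot calls *promotion*. For example, take Khovanov's TQFT [Kh] with
$$
M=\mathbb Z[h,t][X]/(X^2-hX-t).
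$$
Here a tube acts as $X_p+X_q-h$, so the relations hold as in Section 3.1. The handle acts as $2X-h$. In the basis $1,X$, the complex of this theory is therefore obtained by the substitution
$$
H\longmapsto\begin{pmatrix}-h&2t\\2&h\end{pmatrix}.
$$

### 4.2 The case where 2 is invertible

In this case the same proof works without a marking. Take coefficients in a commutative ring $R$ containing $\frac12$. Let $t$ act on the morphisms of $\mathcal Cob_{/l}$ as $\frac18$ times disjoint union with the closed surface $\Sigma_3$ of genus three. Let $\mathcal F_T$ be the TQFT of $R[t][X]/(X^2-t)$, with $\varepsilon(1)=0$, $\varepsilon(X)=1$ and $\Delta(1)=X\otimes1+1\otimes X$.

**Theorem 3.** *Theorems 1 and 2 hold for unmarked diagrams, with $\mathcal Cob_{/l}$, $\mathcal F_T$, $R[t]$ and the empty set in place of $\mathcal C$, $\mathcal F$, $\mathbb Z[H]$ and the special line.*

*Proof.* Under $\mathcal F_T$ a tube acts as $X_p+X_q$ and a handle as $2X_p$. So the relations hold, and $\Sigma_3$ has value $\varepsilon(8X^3)=8t$. Thus $\mathcal F_T$ is well defined and $R[t]$-linear.

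Placing two discs of 4TU near $p$ and two near $q$ gives $\tau_{pq}=\frac12(h_p+h_q)$. Handles slide across a tube, so $(h_p-h_q)\tau_{pq}=0$, which says that $h_p^2=h_q^2$. Taking $q$ on an added torus and using T gives $h_p^2=4t$.

Write a cobordism as a union of discs and spheres with tubes attached. Replace the tubes by handles, replace pairs of handles on a component by $4t$, and remove spheres and tori by S and T. This shows that unions of discs and one-holed tori span the morphisms over $R[t]$.

Their images are the tensor products with factors $\varepsilon$ or $\varepsilon(2X\,\cdot\,)$ at incoming circles, and $1$ or $2X$ at outgoing circles. These form a basis, so $\mathcal F_T$ is fully faithful. The formal proofs of Theorems 1 and 2 now apply unchanged. ∎

## 5. Further comments

### 5.1 On the choice of marking

Theorems 1 and 2 hold for every marking. For links, however, the complex of $\mathbb Z[H]$-modules can depend on the marked component. Take the split union of a trefoil and an unknot, set $H=0$ and tensor with $\mathbb Q$. The homology has dimension 6 if the trefoil is marked, and dimension 4 if the unknot is marked. The independence of the marking discussed in [N2, Section 8.2] should therefore be read in the unmarked category $\mathcal Cob_{/l}$.

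### 5.2 On embedded surfaces

Bar-Natan's cobordisms are embedded in a cylinder, which is a ball, and are taken up to isotopy. Let $\mathcal C^e$ be the embedded version of $\mathcal C$, with surfaces oriented by the checkerboard colouring. Naot sketches a comparison of the two versions in [N2, Section 8.3]. We give a full argument, which shows that Theorems 1 and 2 also hold for $\mathcal C^e$. The difficulty is that a nested sheet cannot be tubed directly to $*$.

We use Alexander's theorem that a smooth sphere in a ball bounds a ball [Ha, Theorem 1.1]. We also use its standard consequence that a system of disjoint properly embedded discs in a ball is determined, up to isotopy, by its boundary.

**Proposition 5.1.** *The forgetful functor $\mathcal C^e\to\mathcal C$ is bijective on morphism groups.*

*Proof.* For an arc $\alpha$ that meets $\Sigma$ only at its ends, let $\tau_\alpha\Sigma$ be the surface tubed along $\alpha$. A small trivial arc at $p$, on either side of $\Sigma$, gives $h_p\Sigma$. For arcs running along a tripod in the complement of $\Sigma$, with feet $p,q,r$, the 4TU relation reads
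$$
\tau_{pq}-h_p=(\tau_{pr}-h_p)+(\tau_{rq}-h_r). \tag{4}
$$

**Defining dots.** Choose a generic path in the ball from $*$ to a point $p\in\Sigma$. The surface cuts it into arcs $\alpha_1,\dots,\alpha_k$, where $\alpha_i$ starts at $p_{i-1}$. Define a *dot* at $p$ by
$$
x_p\Sigma=H\Sigma+\sum_{i=1}^k(\tau_{\alpha_i}-h_{p_{i-1}})\Sigma .
$$
This depends only on the component containing $p$. Indeed, the ball is simply connected, so by general position any two choices are related by the following moves.

- *An isotopy transverse to $\Sigma$, with the ends sliding on $\Sigma$.* This changes no term.
- *Adding or removing a trivial arc at an end.* Such an arc contributes zero.
- *Pushing a finger of the path through $\Sigma$, or the reverse.* This splits one arc into two and inserts a trivial arc between them. The sum is unchanged by (4).
- *A crossing change of the path with itself.* After a finger move, the two strands belong to different arcs. Each term involves only one arc, so no term changes.

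For several dots, choose disjoint paths and expand the product. Applying the one-dot statement to each term in the expansion of the other dots shows that only the number of dots on each component matters. For the same reason, the identities below remain valid in the presence of further dots. Note that $x_*=H$.

**Relations among dots.** Let $\alpha$ be an arc from $p$ to $q$. Extending a path by $\alpha$, in either direction, gives
$$
x_q-x_p=\tau_\alpha-h_p,\qquad x_p-x_q=\tau_\alpha-h_q .
$$
So $h_p-2x_p=h_q-2x_q$. Following a path back to $*$ shows that this common value is $-H$. Therefore
$$
\tau_\alpha=x_p+x_q-H. \tag{5}
$$
Dots slide across a tube, so $(x_p-x_q)\tau_\alpha=0$. By (5), this says that $x_p^2-Hx_p=x_q^2-Hx_q$. Following a path back to $*$ now gives $x_p^2=Hx_p$.

An innermost sphere without dots gives zero. Tubing such a sphere to a neighbouring sheet erases it, so by (5) an innermost sphere with one dot may be deleted.

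**Spanning.** Isotope $\Sigma$ so that the distance from the centre of the ball is a Morse function with distinct critical values. Choose concentric spheres separating these values, the last one close to the boundary. Compress $\Sigma$ along all its circles of intersection with these spheres, innermost first. The result is a union of spheres and discs.

By (5), $\Sigma$ is a $\mathbb Z[H]$-combination of dotted copies of this union. Reduce the dots using $x_p^2=Hx_p$ and $x_*=H$, and remove the spheres, innermost first. It follows that the elements
$$
\Big(\prod_{i\in J}x_i\Big)B_\emptyset,\qquad J\subseteq I,
$$
span the embedded morphism group, where $B_\emptyset$ is the system of embedded discs with the given boundary.

In $\mathcal C$, relation (1) makes the sum defining $x_p$ telescope to $\tau_{p*}$. So the forgetful functor sends this spanning family to the basis $B_J$ of Proposition 3.1, and is bijective. ∎

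When 2 is invertible, the neck-cutting formula in the proof of Theorem 3 is already local and no paths are needed; see [BN, Section 11].

## References

[Ab] L. Abrams, *Two-dimensional topological quantum field theories and Frobenius algebras*, J. Knot Theory Ramifications 5 (1996), 569–587.

[BN] D. Bar-Natan, *Khovanov's homology for tangles and cobordisms*, Geom. Topol. 9 (2005), 1443–1499.

[Ha] A. Hatcher, *Notes on basic 3-manifold topology*.

[ILM] D. Iltgen, L. Lewark and L. Marino, *Khovanov homology and rational unknotting*, arXiv:2110.15107.

[Kh] M. Khovanov, *Link homology and Frobenius extensions*, Fund. Math. 190 (2006), 179–190.

[Ko] J. Kock, *Frobenius algebras and 2D topological quantum field theories*, Cambridge University Press, 2004.

[KWZ1] A. Kotelskiy, L. Watson and C. Zibrowius, *Immersed curves in Khovanov homology*, arXiv:1910.14584.

[KWZ2] A. Kotelskiy, L. Watson and C. Zibrowius, *Khovanov multicurves are linear*, arXiv:2202.01460.

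[N1] G. Naot, *The universal Khovanov link homology theory*, Algebr. Geom. Topol. 6 (2006), 1863–1892.

[N2] G. Naot, *The universal $sl_2$ link homology theory*, PhD thesis, University of Toronto, 2007, arXiv:0706.3680.
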